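\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Jbar}{\ol{J}}
\newcommand{\Jhat}{\widehat{J}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\Gal}{Gal}
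\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\title{Class groups of curves with non-ordinary reduction\\ over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiranouchi computed the finite part of the class group $V(X)$ of a curve
over a $p$-adic field, assuming ordinary reduction and two further conditions.
We extend his formula to every $p$-rank, under a ramification condition
which is sharp and which reduces to his in the ordinary case.
We also show that the formula holds over the division fields of all
Jacobians with good reduction over a field $k_0$ if and only if
the ramification index of $k_0$ is less than $p-1$.
For such $k_0$ we determine the group over every finite Galois extension.
\end{abstract}

\section{Introduction}

Let $k$ be a finite extension of $\Q_p$ with residue field $\F$.
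By a \textbf{curve} we mean a smooth projective geometrically connected
curve of genus $g\ge 1$ with a rational point.
In the class field theory of Bloch \cite{Blo} and Saito \cite{Sai},
the class group of a curve $X$ over $k$ is
\[
V(X)=\Ker\left(SK_1(X)\to k^\times\right).
\]
It is the direct sum of a divisible group and a finite group $V(X)_\fin$.
Suppose that the Jacobian variety $J$ of $X$ has good reduction $\Jbar$.
Then $V(X)_\fin$ is isomorphic to the geometric part $\pi_1^\ab(X)^\geo$
of the abelian fundamental group, and there is an exact sequence
\begin{equation}\label{eq:ram}
0\to V(X)_\ram\to V(X)_\fin\to \Jbar(\F)\to 0
\end{equation}
whose first term, the \textbf{ramified part}, is a $p$-group. Put
\[
N=\max\{n\ge 0\mid J[p^n]\subset J(k)\}.
\]
Hiranouchi \cite[Thm.~1.1]{Hir} proved that
$V(X)_\fin\simeq(\Z/p^N)^{\oplus g}\oplus\Jbar(\F)$ if
\begin{itemize}
\item[] \textbf{(Rat)} $N\ge 1$,
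\item[] \textbf{(Ord)} $\Jbar$ is ordinary, and
\item[] \textbf{(Ram)} $k(\mu_{p^{N+1}})/k$ is ramified.
\end{itemize}
Assuming only (Ord), Gazaki and Hiranouchi \cite[Thm.~1.1]{GH} obtained surjections
$(\Z/p^{M^\ur})^{\oplus g}\surj V(X)_\ram\surj(\Z/p^N)^{\oplus g}$,
where $M^\ur=\max\{n\mid\mu_{p^n}\subset k^\ur\}$.
They also studied supersingular elliptic curves.
For an arbitrary curve with good reduction, Kato and Saito \cite[Prop.~7]{KS}
showed that the ramified part vanishes if the absolute ramification index
of $k$ is less than $p-1$. Yoshida \cite{Yos} extended this vanishing
of the $p$-part to semistable curves.

The purpose of this note is \emph{to determine the group structure without} (Ord).
Let $f$ be the $p$-rank of $\Jbar$. The formula to be proved is
\begin{equation}\label{eq:star}\tag{$\star$}
V(X)_\fin\simeq(\Z/p^N)^{\oplus(2g-f)}\oplus\Jbar(\F).
\end{equation}
Normalize the valuation by $v(p)=1$. Let $\Jhat$ be the formal group of $J$,
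and $H$ the Cartier dual of the $p$-divisible group $\Jhat[p^\infty]$.
The identity component $H^0$ is a formal group of dimension $g-f$.
It is isomorphic to $\Jhat$ when $f=0$.
For a point $y$ of $H^0$, let $v(y)$ be the least valuation of its coordinates.
Writing $\D$ for the different, define
\begin{align*}
\delta(J)&=(p-1)\max\{v(y)\mid 0\ne y\in H^0[p]\}
 \qquad(\delta(J)=0\text{ if }f=g),\\
d_n&=v\bigl(\D_{k(\mu_{p^{n+1}})/k(\mu_{p^n})}\bigr),\\
M&=\min\{n\ge 0\mid d_n>\delta(J)\}.
\end{align*}

\begin{thm}\label{thm:main}
Let $X$ be a curve over $k$ whose Jacobian $J$ has good reduction.
\begin{enumerate}
\item We have $N\le M<\infty$ and
\[
V(X)_\fin\simeq\bigl(J[p^M]\times_{\Jbar[p^M]}T(\Jbar)\bigr)_{G_k},
\]
where $T(\Jbar)$ is the full Tate module. There are surjections
\[
(\Z/p^M)^{\oplus(2g-f)}\surj V(X)_\ram\surj(\Z/p^N)^{\oplus(2g-f)}.
\]
\item If $d_N>\delta(J)$, then \eqref{eq:star} holds.
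\item For every $p$ and every $N\ge1$, there is a supersingular elliptic curve
over a $p$-adic field with this invariant $N$ for which
$d_N=\delta(J)>0$ and \eqref{eq:star} fails.
\end{enumerate}
\end{thm}

Under (Ord) we have $\delta(J)=0$, so $M=M^\ur$ and the inequality in (ii) is (Ram).
Thus the theorem contains the main theorems of \cite{Hir} and \cite{GH}.
By (iii), one cannot simply drop (Ord) and keep (Ram),
and the strict inequality in (ii) is needed.

The usual way to arrange (Rat) is to pass to a division field.
In that situation we can say exactly when no further condition is required.
In the next two theorems $k_0$ is a $p$-adic field with absolute
ramification index $e$, and $\F$ is still the residue field of $k$.

\begin{thm}\label{thm:div}
Let $n\ge1$. The following are equivalent.
\begin{enumerate}
\item $e<p-1$.
\item For every curve $X$ over $k_0$ whose Jacobian $J$ has good reduction,
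\eqref{eq:star} holds for $X_k$, where $k=k_0(J[p^n])$.
\end{enumerate}
When they hold, $N=n$ in \textup{(ii)}.
For arbitrary $k_0$ there is a constant $b$, depending only on $k_0$, such that
$V(X_k)_\ram$ is a quotient of $(\Z/p^{n+b})^{\oplus(2g-f)}$ for all such $X$ and all $n$.
\end{thm}

For example, \eqref{eq:star} holds over every $p$-power division field of every curve
with good reduction over $\Q_p$, $p$ odd. Over such a base, (Rat) can be removed as well.

\begin{thm}\label{thm:gal}
Assume $e<p-1$. Let $X$ be a curve over $k_0$ whose Jacobian $J$ has good reduction,
and let $k/k_0$ be any finite Galois extension.
\begin{enumerate}
\item $V(X_k)_\fin\simeq V(X_k)_\ram\oplus\Jbar(\F)$.
\item Choose $n\ge1$ such that the upper ramification group $\Gal(k/k_0)^{en}$ is trivial.
Then $V(X_k)_\ram$ is determined by
\[
V(X_k)_\ram\oplus\Jbar(\F)[p^n]\simeq J[p^n]_{G_k}.
\]
If $\mu_{p^n}\subset k$, the right side is isomorphic to $J(k)[p^n]$.
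\item If $e=1$ and $k=k_0(\mu_{p^n})$ with $n\ge1$, then
$V(X_k)_\fin\simeq J(k_0)[p^n]\oplus\Jbar(\F)$.
\end{enumerate}
\end{thm}

We work with the Galois coinvariants of the Tate module and its connected--\'etale sequence,
as in \cite{Blo} and \cite{GH}.
The idea of bounding the ramified part by the ramification of a cyclotomic extension
is taken from \cite{GL}, \cite{Hir} and \cite{GH}, where it is carried out with Hilbert symbols.
In genus one our positive results overlap with those of \cite{GH}.
Here the symbol calculation is replaced by a congruence between conjugate torsion points,
which is available in every dimension.
The key to Theorems~\ref{thm:div} and~\ref{thm:gal} is Proposition~\ref{prop:key}.
It can be seen as an exact version, for $e<p-1$, of Sen's comparison of the
ramification and Lie filtrations \cite{Sen}.
Theorem~\ref{thm:gal}\,(iii) is a dual counterpart of the decomposition of
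$J(k_0(\mu_{p^\infty}))_{\mathrm{tor}}$ due to Ozeki and Yoshida \cite{OY},
who study torsion over extensions with pro-nilpotent inertia.
We do not determine the best constant $b$, and we do not treat
Jacobians with non-semistable reduction.

\subsection*{Contents}
\begin{itemize}
\item[$\circ$] Section~\ref{sec:cft}: We reduce the problem to the Tate module of the formal group.
\item[$\circ$] Section~\ref{sec:cyc}: We compare the torsion of $H$ with the cyclotomic tower
and prove Theorem~\ref{thm:main}.
\item[$\circ$] Section~\ref{sec:div}: We compute the action of the higher ramification groups
and prove Theorems~\ref{thm:div} and~\ref{thm:gal}.
\item[$\circ$] Appendix~\ref{sec:ss}: We extend the $p$-part of \eqref{eq:star} to semistable reduction.
\end{itemize}

\subsection*{Notation}
For a $p$-adic field $K$ we write
\begin{itemize}
\item $O_K$ for the valuation ring, and $K^\ur$ for the completed maximal unramified extension,
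\item $G_K\supset I_K$ for the absolute Galois group and the inertia group, and
\item $G_K^u$ for the upper ramification groups, numbered as in \cite[Chap.~IV]{Ser}.
\end{itemize}
The valuation ring of $\ol{\Q}_p$ is $\ol O$, with maximal ideal $\ol\m$.
The cyclotomic character is $\chi$. A group written as a subscript denotes coinvariants.
Finite flat group schemes are commutative and of $p$-power order.

\section{Class field theory}\label{sec:cft}

We use the following form of class field theory; see also \cite[Sect.~2]{Hir}.

\begin{thm}[\cite{Blo}, \cite{Sai}]\label{thm:cft}
The kernel of the reciprocity map $V(X)\to\pi_1^\ab(X)^\geo\simeq T(J)_{G_k}$
is the maximal divisible subgroup of $V(X)$. The image is finite,
and the cokernel is isomorphic to $\widehat\Z^{\oplus r}$ for some $r\ge0$.
If $J$ has good reduction, then $r=0$.
\end{thm}

Until the appendix, $J$ has good reduction. Put $T=T_p(J)$, $T^0=T_p(\Jhat)$ and
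$T^\et=T_p(\Jbar)$. They form an exact sequence of free $\Z_p$-modules
\[
0\to T^0\to T\to T^\et\to0,
\]
where $T^0$ has rank $h:=2g-f$ and $T^\et$ is unramified.
The module $T^0$ is also the kernel of $T(J)\surj T(\Jbar)$.
The snake lemma for Frobenius minus one on
$0\to T(\Jbar)\to T(\Jbar)\otimes\Q\to\Jbar(\ol\F)\to0$
gives $T(\Jbar)_{G_k}\simeq\Jbar(\F)$. This yields \eqref{eq:ram}, with
\[
V(X)_\ram=W:=\operatorname{Im}\left(T^0\to T_{G_k}\right).
\]

\begin{lem}\label{lem:split}
Suppose that $J[p^n]\subset J(k)$. Then $W$ surjects onto $T^0/p^n$.
If moreover $p^nW=0$, then
$T_{G_k}\simeq T^0/p^n\oplus(T^\et)_{G_k}$.
In particular, \eqref{eq:star} holds if and only if $p^NW=0$.
\end{lem}

\begin{proof}
The projection $T\to T/p^n$ factors through $T_{G_k}$.
As $T^\et$ is free, there is a retraction of groups $T/p^n\to T^0/p^n$.
We get a map $T_{G_k}\to T^0/p^n$ whose composite with $T^0\to T_{G_k}$ is
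the natural projection. Its restriction to $W$ is therefore surjective,
and is bijective if $p^nW=0$. In that case $W$ is a direct summand.
If $p^NW\ne0$, then $\#W>p^{Nh}$, so the two sides of \eqref{eq:star} have different orders.
\end{proof}

\section{Cyclotomic ramification}\label{sec:cyc}

For an automorphism $\gamma$ of a finite Galois extension $L/K$ of complete fields, put
$i(\gamma)=\min_{a\in O_L}v(\gamma a-a)$. By \cite[Chap.~IV, Prop.~4]{Ser},
\begin{equation}\label{eq:diff}
v(\D_{L/K})=\sum_{\gamma\ne1}i(\gamma).
\end{equation}

\subsection*{Formal groups}

\begin{prop}\label{prop:cyc}
If $d_n>\delta(J)$, then $p^n$ kills $(T^0)_{I_k}$.
\end{prop}

\begin{proof}
Otherwise there is an $I_k$-invariant surjection $T^0\to\Z/p^{n+1}$.
A choice of generator of $\mu_{p^{n+1}}$ turns it into a point
$x\in H[p^{n+1}]=\Hom(T^0,\mu_{p^{n+1}})$ of order $p^{n+1}$ with
$\sigma x=\chi(\sigma)x$ for all $\sigma\in I_k$.
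Put $K=k^\ur(\mu_{p^n})$ and $L=k^\ur(\mu_{p^{n+1}})$.
Then $x$ is an $O_L$-point of the finite group scheme $H[p^{n+1}]$.

We have $[L:K]\le p$ and $v(\D_{L/K})=d_n>0$. By \eqref{eq:diff},
some $\gamma\ne1$ in $\Gal(L/K)$ is the identity modulo an ideal
$\mathfrak a\subset O_L$ with $v(\mathfrak a)\ge d_n/(p-1)$.
Since $v(\chi(\gamma)-1)=n$, the point
\[
y=\gamma x-x=(\chi(\gamma)-1)x
\]
has order exactly $p$. It reduces to zero modulo $\mathfrak a$.
Hence $0\ne y\in H^0[p]$ and $(p-1)v(y)\ge d_n>\delta(J)$, a contradiction.
\end{proof}

The next two lemmas bound $M$.

\begin{lem}\label{lem:delta}
If $J$ is defined, with good reduction, over a field $k_0$ of absolute
ramification index $e$, then $\delta(J)<1-1/(2e)$.
\end{lem}

\begin{proof}
We may assume $H^0\ne0$. Choose coordinates $Y=(Y_1,\dots,Y_r)$ on $H^0$ over $O_{k_0}$,
and put $Y^{(p)}=(Y_1^p,\dots,Y_r^p)$. Since $[p]$ factors through Frobenius modulo $p$,
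\[
[p](Y)=p\,\alpha(Y)+\beta(Y^{(p)}),
\]
where $\alpha$ and $\beta$ have integral coefficients and, modulo terms of degree $\ge2$,
$\alpha(Y)\equiv Y$ and $\beta(Y)\equiv BY$ for a matrix $B$.
The reduction of $B$ is the tangent map of Verschiebung.
The dual of $H$ is connected, so $z\mapsto Bz^{(p)}$ is nilpotent over the residue field.
We may therefore choose the coordinates so that the reduction of $B$ is strictly upper triangular.

Let $0\ne y\in H^0[p]$ and write $v(y)=1/(p-1)-\varepsilon$.
From $p\,\alpha(y)=-\beta(y^{(p)})$ we get $1+v(y)\ge p\,v(y)$, that is, $\varepsilon\ge0$.
We must show $\varepsilon>1/(2e(p-1))$. Suppose not.
Write $y=\lambda z$ with $\lambda^{p-1}=-p$, so that $v(z)=-\varepsilon$.
Dividing $[p](y)=0$ by $p\lambda$ gives
\[
v\bigl(z-Bz^{(p)}\bigr)\ge\frac1{p-1}-2\varepsilon\ge0 .
\]
The entries of $B$ on or below the diagonal contribute terms of valuation
at least $1/e-p\varepsilon\ge0$. Thus
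\begin{equation}\label{eq:tri}
z_j\equiv\sum_{l>j}B_{jl}z_l^p\pmod{\ol O}\qquad(1\le j\le r).
\end{equation}
By descending induction all $z_j$ are integral, so $\varepsilon=0$.
But then \eqref{eq:tri} holds modulo $\ol\m$, and the same induction
puts all $z_j$ in $\ol\m$. This contradicts $v(z)=0$.
\end{proof}

\begin{lem}\label{lem:dn}
Let $m\ge1$ be an integer with $G_{\Q_p}^m\subset G_k$. Then $d_n>1-p^{m-n}$ for $n\ge m$.
\end{lem}

\begin{proof}
Let $\Delta$ be the Galois group of the Galois closure of $k(\mu_{p^{n+1}})/\Q_p$.
For $m\le u\le n$ the group $\Delta^u$ fixes all conjugates of $k$,
so $\chi$ identifies it with $(1+p^{\lceil u\rceil}\Z_p)/(1+p^{n+1}\Z_p)$.
In particular $\Delta^n$ has order $p$ and maps isomorphically onto
$\Gal(k(\mu_{p^{n+1}})/k(\mu_{p^n}))$.
If $\psi$ is the Herbrand function, every $\gamma\ne1$ in $\Delta^n=\Delta_{\psi(n)}$ satisfies
\[
i(\gamma)>\frac{\psi(n)}{\#\Delta^0}=\int_0^n\frac{du}{\#\Delta^u}
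\ge\sum_{j=m+1}^np^{j-n-1}=\frac{1-p^{m-n}}{p-1}.
\]
Restriction to a subfield does not decrease $i(\gamma)$. Now apply \eqref{eq:diff}.
\end{proof}

\begin{cor}\label{cor:M}
With $e$ and $m$ as in these lemmas, $M\le m+\lceil\log_p(2e)\rceil$. \qed
\end{cor}

\subsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i), (ii)}]
Corollary~\ref{cor:M}, with $k_0=k$ and $m$ large, shows that $M$ is finite.
The Weil pairing gives $\mu_{p^N}\subset k$, so $d_n=0$ for $n<N$. Hence $N\le M$.
By Proposition~\ref{prop:cyc}, $p^MT^0$ maps to zero in $T(J)_{G_k}$. Therefore
\[
T(J)_{G_k}=\bigl(T(J)/p^MT^0\bigr)_{G_k},\qquad
T(J)/p^MT^0\simeq J[p^M]\times_{\Jbar[p^M]}T(\Jbar),
\]
and $W$ is a quotient of $T^0/p^M$. The second surjection is given by Lemma~\ref{lem:split}.
If $d_N>\delta(J)$, then $M=N$, and the same lemma gives \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(iii)}]
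Take a supersingular elliptic curve over a finite field $\F\ne\F_p$, and let $x$ be
a coordinate on the formal group of its universal deformation.
Let $R$ be the deformation ring with a Drinfeld basis $(P,Q)$ of level $p^{N+1}$.
It is a two-dimensional regular local ring with residue field $\F$,
finite and flat over the deformation ring without level structure,
and its maximal ideal is $(x(P),x(Q))$ (\cite[Prop.~4.3]{Dri}, \cite[Chap.~5]{KM}).
Put $y=p^NP$. The substitutions
\[
(P,Q)\mapsto(P+iy,\;Q+jy)\qquad(i,j\in\Z/p)
\]
form a group $\Gamma$ of order $p^2$ which acts faithfully on $R$.
The ring $S=R^\Gamma$ contains
\[
s=\prod_{i\in\Z/p}x(P+iy),\qquad t=\prod_{j\in\Z/p}x(Q+jy).
\]
Here $s$ is a unit times $x(P)^p$, and $t\equiv x(Q)^p$ modulo $x(P)$.
So $R/(s,t)$ has length $p^2$, which is the generic rank of $R$ over $S$.
By Nakayama's lemma $R$ is free over $S$ and $\m_SR=(s,t)R$. Hence $\m_S=(s,t)$.

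Choose a Witt vector $\lambda$ over $\F$ whose residue is not in $\F_p$.
Then $O=S/(s-\lambda t)$ is a complete discrete valuation ring.
Let $k$ be its fraction field and $w$ its valuation, with $w(s)=w(t)=1$.
Extend $S\to O$ to a map from $R$ to the integral closure of $O$ in $\ol k$.
This gives an elliptic curve $E$ over $O$ and points $P,Q$ on it.
We abbreviate $w(x(Z))$ to $w(Z)$.

\begin{claim}
The field $k$ has characteristic $0$, and all points of order $p$ on $E$ have the same valuation.
\end{claim}

We have $w(P)=1/p<w(y)$, and then $w(t)=1$ forces $w(Q)=1/p$.
The elements $s/x(P)^p$ and $t/x(Q)^p$ have residue $1$,
so the residue of $x(P)/x(Q)$ is not in $\F_p$.
Thus $w(Z)=1/p$ whenever $Z=iP+jQ$ with $(i,j)\not\equiv(0,0)\bmod p$.
By the Drinfeld condition, $[p](x)$ is a unit times
$\prod_{0\le i,j<p}\bigl(x-x(p^N(iP+jQ))\bigr)$.
Induction on $l$ gives $w(p^lZ)=p^{2l-1}$ for $0\le l\le N$ and all such $Z$.
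The linear coefficient of $[p](x)$ then gives $w(p)=(p^2-1)p^{2N-1}<\infty$.
This proves the claim.

The extensions of $S\to O$ to $R$ form a single $\Gamma$-orbit,
so $G_k$ acts on the basis $(P,Q)$ through $\Gamma$.
It therefore acts trivially on $E[p^N]$ and on
\[
E[p^{N+1}]/\langle y\rangle\simeq\Z/p^N\oplus\Z/p^{N+1}.
\]
By the Weil pairing $k(\mu_{p^{N+1}})=k(P)$. As $w(P)=1/p$, this field is totally ramified
of degree $p$ over $k$, with uniformizer $x(P)$.
So the invariant $N$ of $E$ is the given one, and
\[
d_N=\sum_{i\ne0}v\bigl(x(P+iy)-x(P)\bigr)=(p-1)v(y)=\delta(E).
\]
Finally $W=T_{G_k}$ has a quotient of exponent $p^{N+1}$,
so \eqref{eq:star} fails by Lemma~\ref{lem:split}.
\end{proof}

\section{Division fields}\label{sec:div}

Let $k_0$ have absolute ramification index $e$. Put $I=I_{k_0}$ and $I^u=G_{k_0}^u$ for $u>0$.

\subsection*{Flat modules}

A finite $\Z_p[I]$-module is called \textbf{flat} if it is the generic fiber of a finite flat
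group scheme over $O_{k_0^\ur}$. A lattice $\Lambda$ with an $I$-action is called flat if
every $\Lambda/p^m$ is. Taking schematic closures shows that subquotients of finite flat modules are flat.
Hence direct sums and stable finite-index sublattices of flat lattices are flat.
We need three known facts.

\begin{itemize}
\item[\textbf{(F)}] (Fontaine \cite[Th.~A and its Corollaire]{Fon})
If a flat module is killed by $p^n$, then $I^u$ acts trivially on it for $u>e(n+\frac1{p-1})-1$,
and the different of its splitting field over $k_0^\ur$ has valuation less than $n+\frac1{p-1}$.
In particular $I^{en}$ acts trivially if $e<p-1$.
\item[\textbf{(R)}] (Raynaud \cite[Th.~3.3.3, Cor.~3.4.4]{Ray})
Let $S$ be a simple flat module of dimension $r$ over $\F_p$. The characters of $I$ on
$S\otimes\ol\F_p$ are products of the fundamental characters of level $r$, with exponents in $[0,e]$.
If $e<p-1$, a flat module has only one finite flat model.
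So in that case no composition factor of the generic fiber of a connected group scheme is trivial.
\item[\textbf{(B)}] (Breuil \cite{Bre} for $p>2$; Kisin \cite[Cor.~2.2.6]{Kis})
A crystalline representation with Hodge--Tate weights in $\{0,1\}$ is the rational
Tate module of a $p$-divisible group.
\end{itemize}

\begin{prop}\label{prop:key}
Assume $e<p-1$ and $n\ge1$. Let $\Lambda$ be the Tate module of a connected $p$-divisible group over $O_{k_0}$.
Then
\[
\sum_{\sigma\in D}(\sigma-1)\Lambda=p^n\Lambda
\]
for $D=I^{en}$. The same holds for any subgroup $D\subset I^{en}$ which has the same image as $I^{en}$
in $G_{k'}^\ab$ for every finite unramified extension $k'/k_0$.
\end{prop}

\begin{proof}
For $\sigma\in I^{en}$, fact (F) shows that $\xi_\sigma=p^{-n}(\sigma-1)$ is an endomorphism of
every flat lattice. These endomorphisms commute with all $I$-linear maps.
We have to prove $\sum_{\sigma\in D}\xi_\sigma\Lambda=\Lambda$.
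Let $p\Lambda\subset\Lambda_2\subset\Lambda_1\subset\Lambda$ be $I$-stable lattices
such that $S=\Lambda_1/\Lambda_2$ is simple.

\begin{claim}
There are a flat lattice $\Lambda'$, an $I$-linear surjection $\Lambda'\to S$ and an element $\sigma\in D$
such that $\xi_\sigma$ is bijective on $\Lambda'$.
\end{claim}

Let $k'/k_0$ be a finite unramified extension whose residue field $\F'$ has degree divisible by $\dim S$
over $\F_p$, and let $K$ be the Galois closure of $k'/\Q_p$.
Let $\theta\colon G_{k'}\to O_{k'}^\times$ be a Lubin--Tate character.
Its reduction $\ol\theta$ is, on $I$, a fundamental character of level $[\F':\F_p]$, and the
fundamental characters of level $\dim S$ are obtained from it by taking the norm and conjugating.
By (R), $S\otimes\ol\F_p$ therefore contains a character
\[
\prod_\rho(\rho\circ\ol\theta)^{n_\rho},\qquad0\le n_\rho\le e,\quad\text{not all }n_\rho=0,
\]
where $\rho$ runs over the embeddings of $\F'$ into the residue field of $K$.
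Each $\rho$ is induced by exactly $e$ embeddings $k'\to K$.
Choose a set $\Sigma$ of embeddings containing $n_\rho$ of them for each $\rho$, and put
\[
\eta=\prod_{\tau\in\Sigma}\tau\circ\theta,\qquad\Lambda'=O_K(\eta).
\]
The character $\tau\circ\theta$ is crystalline. At an embedding $\iota\colon K\to\ol\Q_p$ its
Hodge--Tate weight is $1$ if $\iota\tau$ is the inclusion of $k'$, and is $0$ otherwise.
Since the members of $\Sigma$ are distinct, $\eta$ is crystalline with weights in $\{0,1\}$.
So $\Lambda'$ is flat by (B). Its reduction modulo the maximal ideal of $O_K$ is
a direct sum of copies of $S$, so it surjects onto $S$.

As $e<p$, some $n_\rho$ is non-zero modulo $p$. By linear independence of the embeddings $\rho$,
there is $a\in O_{k'}$ with $\sum_\rho n_\rho\rho(\ol a)\ne0$.
Local class field theory gives $\theta(D)=\theta(I^{en})=1+p^nO_{k'}$.
Take $\sigma\in D$ with $\theta(\sigma)=1+p^na$. On $\Lambda'$ the operator $\xi_\sigma$ is multiplication by
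\[
p^{-n}\Bigl(\prod_{\tau\in\Sigma}(1+p^n\tau(a))-1\Bigr)\equiv\sum_{\tau\in\Sigma}\tau(a)\pmod p,
\]
which is a unit. This proves the claim.

The fiber product $\Lambda''=\Lambda_1\times_S\Lambda'$ has finite index in $\Lambda_1\oplus\Lambda'$.
It is therefore flat, and stable under $\xi_\sigma$.
Given $x\in\Lambda_1$, choose $z\in\Lambda'$ with $(x,z)\in\Lambda''$.
Write $z=\xi_\sigma z'$ and choose $x'\in\Lambda_1$ with $(x',z')\in\Lambda''$.
Then $(\xi_\sigma x',z)\in\Lambda''$, so $x-\xi_\sigma x'\in\Lambda_2$.
Thus $\Lambda_1\subset\xi_\sigma\Lambda+\Lambda_2$.
Applying this along a composition series of $\Lambda/p$ gives
$\Lambda=\sum_{\sigma\in D}\xi_\sigma\Lambda+p\Lambda$, and Nakayama's lemma finishes the proof.
\end{proof}

\subsection*{Small ramification}

\begin{proof}[Proof of Theorem~\ref{thm:div}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
By (F) we have $I^{en}\subset G_k$. Proposition~\ref{prop:key} for $\Lambda=T^0$ gives $p^nW=0$.
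Since $N\ge n$ and $W$ surjects onto $T^0/p^N$, we get $N=n$.
Now Lemma~\ref{lem:split} gives \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gal}]
(i) Put $U=(T^\et)_{G_k}$. Since $k/k_0$ is Galois,
\[
0\to W\to T_{G_k}\to U\to0
\]
is an exact sequence of finite $I$-modules. The group $I$ acts trivially on $U$.
By (R), the quotient $W$ of $T^0$ has no trivial composition factor.
Hence every connecting map $U[p^j]\to W/p^j$ is zero, that is, $W\cap p^jT_{G_k}=p^jW$.
A pure subgroup of a finite abelian group is a direct summand, so the sequence splits as groups.

(ii) Here $I^{en}\subset G_k$, so $p^nW=0$ by Proposition~\ref{prop:key}. By (i),
\[
J[p^n]_{G_k}=T_{G_k}/p^n\simeq W\oplus\Jbar(\F)/p^n\simeq W\oplus\Jbar(\F)[p^n].
\]
If $\mu_{p^n}\subset k$, the Weil pairing identifies $\Hom(J[p^n]_{G_k},\mu_{p^n})$ with $J(k)[p^n]$.

(iii) By (F) for $\mu_{p^n}$, part (ii) applies. With $(-)^*=\Hom(-,\mu_{p^n})$ we get an exact sequence
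\[
0\to(U/p^n)^*\to J(k)[p^n]\to W^*\to0
\]
of modules over $\Gal(k/k_0)=(\Z/p^n)^\times$, a quotient of $I$.
The composition factors of $W$ are one-dimensional, so by (R) they are all $\mu_p$.
Thus the flat module $W^*$ has only trivial composition factors.
By (R) again its model is \'etale, so $\Gal(k/k_0)$ acts trivially on $W^*$.
Let $\Delta\subset\Gal(k/k_0)$ be the subgroup of order $p-1>1$.
It acts on $(U/p^n)^*$ by $\chi$, and so $J(k)[p^n]^\Delta\simeq W^*$.
The left side is therefore fixed by all of $\Gal(k/k_0)$, and equals $J(k_0)[p^n]$.
\end{proof}

\subsection*{Large ramification}

The following proposition proves (ii)$\Rightarrow$(i) in Theorem~\ref{thm:div}.

\begin{prop}
Assume $e\ge p-1$ and $n\ge1$. There is a curve $X$ over $k_0$ with good reduction
such that, over $k=k_0(J[p^n])$, we have $N=n$ and \eqref{eq:star} fails.
\end{prop}

\begin{proof}
Put $O=O_{k_0}$ and let $\pi$ be a uniformizer.
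By a theorem of Raynaud \cite[Th.~3.1.1]{BBM}, every finite flat group scheme over $O$
embeds in an abelian scheme.
As $\pi^{p-1}$ divides $p$, the scheme $C=\Spec O[Y]/(Y^p-\pi^{p-1}Y)$ is a group scheme \cite{TO}.
It is connected, and its generic fiber is constant, generated by a point $y\in C(O)$.
Embed $C$ in an abelian scheme $\A_1$ and put $\G=[p^n]^{-1}(C)$.
The formal group of $\A_1$ is $p$-divisible, so the identity component $\G^0$ has
a geometric point of order $p^{n+1}$. Next consider
\[
\G'=\{(z,j)\in\A_1\times\Z\mid p^nz=jy\}\,/\,\Z\cdot(y,p^n).
\]
This is a finite flat group scheme killed by $p^n$.
As a scheme it is the disjoint union of the fibers $[p^n]^{-1}(jy)$ for $0\le j<p^n$,
so it has the same splitting field as $\G$.
Finally, let $\G''$ be the Kummer extension of $\Z/p^{n+1}$ by $\mu_{p^{n+1}}$ over $O$
attached to the unit $1+\pi$.
Embed $\G'\times\G''$ in an abelian scheme $\A_2$, and put
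\[
\A=\A_2\times(\A_1/\G),
\]
with generic fiber $A$ and special fiber $\ol A$.
The isogeny $\A_1\to\A_1/\G$ gives a Galois-equivariant surjection $T_p(A)\to\G(\ol k_0)$
which maps $T_p(\widehat A)$ onto $\G^0(\ol k_0)$.

\begin{claim}
There is a curve $X\subset A$ with good reduction such that the maps
$T_p(J)\to T_p(A)$ and $T_p(\Jhat)\to T_p(\widehat A)$ are surjective.
\end{claim}

Fix a projective embedding of $\A$. By Poonen's Bertini theorem \cite[Thm.~3.3]{Poo},
successive smooth hypersurface sections through the origin cut out a curve $\ol X\subset\ol A$.
Lifting their equations gives a smooth projective curve over $O$.
Its generic fiber $X$ has a rational point by Hensel's lemma.
By the Lefschetz theorem, $X$ is geometrically connected and its geometric fundamental group
surjects onto that of $A$. This gives the first surjection.
The conormal bundle of $\ol X$ is a sum of line bundles of negative degree, and $\Omega^1_{\ol A}$ is trivial.
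So $H^0(\ol A,\Omega^1)\to H^0(\ol X,\Omega^1)$ is injective, which means that
$\Jhat\to\widehat A$ is formally smooth. This map is then surjective on $\ol\m$-points,
and its kernel is a formal Lie group of finite height, hence $p$-divisible.
The second surjection follows, and the claim is proved.

The field $k=k_0(J[p^n])$ splits $A[p^n]$, hence $\G'$, hence $\G$.
So $T\to\G(\ol k_0)$ factors through $T_{G_k}$ and maps $W$ onto $\G^0(\ol k_0)$.
Thus $p^nW\ne0$. By Lemma~\ref{lem:split} it remains to check that $N=n$.
If $N>n$, then $k$ splits $\G''$ and contains a root of the Eisenstein polynomial
$(1+Y)^{p^{n+1}}-(1+\pi)$. This gives $v(\D_{k/k_0})\ge n+1$, contrary to (F).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:div}]
Let $k'$ be the Galois closure of $k_0/\Q_p$ and $e'$ its ramification index.
For $m$ beyond the last ramification break of $k'/\Q_p$ we have
$G_{\Q_p}^m=G_{k'}^{e'm-c}$, with $c$ depending only on $k'$.
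By (F) over $k'$, there is an integer $b_0\ge0$ depending only on $k_0$ such that
$G_{\Q_p}^{n+b_0}$ fixes $k'(J[p^n])$ for all $J$ and $n$.
Corollary~\ref{cor:M} gives $M\le n+b$ with $b=b_0+\lceil\log_p(2e)\rceil$.
Now apply Theorem~\ref{thm:main}\,(i).
\end{proof}

\appendix
\section{Semistable reduction}\label{sec:ss}

Suppose now that $J$ has semistable reduction over $k$. Let $t$ be the toric rank of the special fiber
of its N\'eron model, and $f$ the $p$-rank of the abelian part.
The formal group $\Jhat$ of the N\'eron model has finite height $h=2g-f-t$.
Put $T^0=T_p(\Jhat)$ and $T^\et=T/T^0$.
By Grothendieck's orthogonality theorem \cite[Exp.~IX, Sect.~5]{SGA7}, the Weil pairing makes $T^\et$
the Cartier dual of the Tate module of the multiplicative part of $\Jhat$.
So $T^\et$ is free and unramified. We define $N$, $d_N$ and $\delta(J)$ as before.

\begin{thm}
Assume one of the following.
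\begin{enumerate}
\item $d_N>\delta(J)$.
\item $J$ is defined and semistable over a field $k_0$ with $e<p-1$, and $k=k_0(J[p^n])$ for some $n\ge1$.
\end{enumerate}
Then the $p$-primary part of $V(X)_\fin$ is isomorphic to
\[
(\Z/p^N)^{\oplus(2g-f-t)}\oplus\bigl((T^\et)_{G_k}\bigr)_{\mathrm{tor}},
\]
and in case \textup{(ii)} we have $N=n$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:cft}, the group in question is the torsion subgroup of $T_{G_k}$.
The first two assertions of Lemma~\ref{lem:split} use only that $T^\et$ is free,
and Proposition~\ref{prop:cyc} concerns only the formal group. This settles (i).
In case (ii) it suffices in the same way to show that $p^n$ kills $(T^0)_{G_k}$.

The group $I^{en}$ acts trivially on $T^\et$, and on $T^0/p^n$ by (F).
So $\sigma\mapsto\sigma-1$ defines a homomorphism
\[
I^{en}\to\Hom(T^\et,T^0/p^n),
\]
which is equivariant for the action of $I$ by conjugation. Its kernel $D$ lies in $G_k$.
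By (R), the $I$-module $I^{en}/D$ has no trivial composition factor.
For $k'/k_0$ finite unramified, $I$ acts trivially on $G_{k'}^\ab$.
Hence $D$ and $I^{en}$ have the same image in $G_{k'}^\ab$, and Proposition~\ref{prop:key} applies to $D$.
\end{proof}

\end{document}
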